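\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\Sp}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\Cl}{{\mathcal Cl}}
\newcommand{\cre}{\mathrm{cr}}
\newcommand{\ann}{\mathrm{an}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
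\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Twisted Quantum Reduction for Lie Superalgebras and Clifford Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the twisted quantum Hamiltonian reduction attached to a basic Lie superalgebra, an even nilpotent element, a twist and a level. We show that it is always exact on the appropriate category $\mc O$. For data of principal type, it sends an irreducible module either to zero or to a module that is irreducible over the $W$-superalgebra extended by at most one Clifford generator, and all irreducible highest weight modules are obtained from it. This covers every nilpotent element of $\mf{gl}(m|n)$, in both the Neveu--Schwarz and the Ramond sector. For minimal nilpotent elements, it proves the conjecture of Kac, M\"oseneder Frajria and Papi that Arakawa's theorem on quantum reduction extends to the Ramond sector.
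\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Quantum Hamiltonian reduction produces a vertex superalgebra $W=W^k(\g,f)$ from a basic Lie superalgebra $\g$, an even nilpotent element $f$ and a level $k$. It also gives a cohomology functor $H^\bullet$ from modules over the affine superalgebra to $W$-modules \cite{KRW03,KW04}. To obtain irreducible characters from this functor, one has to know that it is concentrated in one degree and that it preserves irreducibility. Conjectures of this kind go back to \cite{FKW92,KRW03}. Arakawa proved such statements for minimal nilpotent elements of Lie superalgebras in the Neveu--Schwarz sector \cite{Ar05}, and for principal nilpotent elements of Lie algebras \cite{Ar07}. For Lie algebras with a good even grading he also treated the Ramond sector, obtaining irreducibility in type $A$ \cite{Ar11}.

The twisted functor for Lie superalgebras was constructed by Kac and Wakimoto \cite{KW05}. It applies, for instance, to the Ramond sectors of the $N=1,2,3,4$ superconformal algebras. In their study of unitary Ramond modules, Kac, M\"oseneder Frajria and Papi conjectured that the results of \cite{Ar05} extend to this functor \cite[Conjecture~9.11]{KMP24}. Their character formulas rest on that conjecture. They later made their unitarity theorem independent of it by means of spectral flow \cite{KMP25}, but to our knowledge the conjecture itself has remained open.

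In the Ramond sector the neutral fermions have zero modes, and the number of these may be odd. Chen, Cheng and Suh \cite{CCS26} recently analyzed the same parity phenomenon for finite $W$-superalgebras. They showed that the Whittaker model is the tensor product of the Gan--Ginzburg algebra with a Clifford algebra $\Cl(1)$ on one generator. Irreducible modules are therefore best studied over the larger algebra, where the Skryabin equivalence and restriction to the even part are available, and then transferred back by a Clifford twist. In this paper we apply their idea to the affine problem.

\subsection{Description of results}
\subsubsection{}
Let $\sigma$ be a twist. In Section~\ref{s:functor} we attach to $(f,\sigma)$ a subalgebra $\mf l\subseteq\g$ containing $f$, a nilpotent subalgebra $\n\subset\mf l$, and a category $\mc O$ of twisted affine modules of level $k$. Its irreducible objects $L(N)$ are determined by their lowest components $N$, which are $\mf l$-modules. Write $H=H^0$, and let $\mathsf H(N)$ be the finite analogue of the reduction, defined in \eqref{e:finite}. Our first result holds for all $\g$, $f$, $\sigma$ and $k$.

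\begin{thmA}[Theorem \ref{t:exact}]
We have $H^i(M)=0$ for all $M\in\mc O$ and $i\ne0$. The $W$-module $H(L(N))$ is generated by its lowest component $\mathsf H(N)$, and each of its nonzero submodules meets that component. For irreducible $N$, it is nonzero if and only if $N$ has Gelfand--Kirillov dimension $\dim\n_\oa$.
\end{thmA}

\subsubsection{}
Let $\epsilon\in\{0,1\}$ be the parity of $\dim\mf l_{1/2}$, and put $\Cl(0)=\C$. The algebra $\Cl(\epsilon)$ acts on $H(M)$ and supercommutes with $W$. The notion of \emph{principal type} is defined in Section~\ref{s:setup}. In the Ramond sector, for $\g\ne\mf{psl}(n|n)$, it just means that $f$ is principal in a Levi subalgebra of $\g_\oa$.

\begin{thmB}[Theorem \ref{t:irred}]
Let $(f,\sigma)$ be of principal type and let $L\in\mc O$ be irreducible. Then $H(L)$ is either zero or irreducible over $W\otimes\Cl(\epsilon)$. Up to parity and a shift of degree, every irreducible bounded twisted $W$-module with finite-dimensional lowest component is a direct summand of some $H(L)$.
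\end{thmB}

We also express the character of $H(L)$ through that of $L$ (Corollary~\ref{c:char}). Outside principal type we do not claim irreducibility.

\subsubsection{}
Now let $f$ be a minimal nilpotent element, with root $-\theta$, and consider the Ramond sector. Then $\epsilon=1$ exactly when $\theta/2$ is a root. For a highest weight $\Lambda$, let $m$ be its value on the coroot of $\delta-\theta$. The next theorem proves the conjecture of \cite{KMP24}, for all basic $\g$ and at all levels. Part (iv) gives the form that irreducibility takes when $\theta/2$ is a root.

\begin{thmC}[Section \ref{s:minimal}]\leavevmode
\begin{itemize}
\item[(i)] $H^i(M)=0$ for $i\neq0$ and every $M$ in the BGG category.
\item[(ii)] $H(L(\Lambda))=0$ if and only if $m\in\Z_{\ge0}$.
\item[(iii)] If $m\notin\Z_{\ge0}$ and $\epsilon=0$, then $H(L(\Lambda))$ is an irreducible highest weight module.
\item[(iv)] Let $m\notin\Z_{\ge0}$ and $\epsilon=1$. If $m\ne-\frac12$, then $H(L(\Lambda))$ is irreducible of type $\mathtt Q$. If $m=-\frac12$, then it is $E\oplus\Pi E$ with $E$ irreducible of type $\mathtt M$. In both cases, after forgetting the parity, it is a direct sum of two irreducible highest weight modules.
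\end{itemize}
\end{thmC}

\subsubsection{}
Several ingredients come from earlier work. The plan of placing $H(L)$ between the reductions of a Verma module and of its dual is Arakawa's \cite{Ar05,Ar07,Ar11}. Reductions of Verma modules were computed in \cite{KW04,KW05}, using the decomposition of the complex found by de Boer and Tjin \cite{BT94}. The subalgebra $\mf l$ plays the same role as in the highest weight theory of \cite{BGK08}. Our main technical step, Theorem~\ref{t:verma}, allows an \emph{arbitrary} $\mf l$-module as lowest component, so that one argument treats induced and coinduced modules together.

\subsection{Organization}
Section~\ref{s:functor} sets up the twisted functor. In Section~\ref{s:verma} we compute it on induced and coinduced modules. Section~\ref{s:finite} deals with the finite reduction and the Clifford factor. Theorems A and B are proved in Section~\ref{s:main}. Section~\ref{s:examples} lists data of principal type and proves Theorem C.

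\section{The twisted reduction functor}\label{s:functor}

\subsection{The setup}\label{s:setup}
We work over $\C$. Modules are $\Z_2$-graded unless stated otherwise, $\Pi$ is the parity change, and $\Sym$ denotes the supersymmetric algebra. An irreducible module is of type $\mathtt Q$ if it is evenly isomorphic to its parity change, and of type $\mathtt M$ if not. Let $\g$ be one of
\[
\mf{gl}(m|n),\ \mf{sl}(m|n)\ (m\ne n),\ \mf{psl}(n|n)\ (n\ge2),\ \mf{osp}(m|2n),\ D(2,1;\alpha),\ G(3),\ F(4),
\]
with a nondegenerate even invariant supersymmetric form $(\cdot|\cdot)$. Let $\mf s=\langle e,2x,f\rangle\subseteq\g_\oa$ be an $\mf{sl}_2$-triple, and let $\g=\bigoplus_{j\in\frac12\Z}\g_j$ be the eigenspace decomposition of $\ad x$, so that $f\in\g_{-1}$.

A \emph{twist} is a diagonalizable automorphism $\sigma$ of $\g$, with eigenvalues of modulus one, which preserves the form and fixes $\mf s$ pointwise. The Neveu--Schwarz sector is $\sigma=1$, and the Ramond sector is $\sigma=\sigma_R:=e^{2\pi i\ad x}$. Let $\g(\sigma)$ be the subalgebra on which $\sigma$ and $\sigma_R$ agree. Let $\mf t$ be a Cartan subalgebra of the $\sigma$-fixed part of the centralizer of $\mf s$ in $\g_\oa$. Put
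\[
\mf l=\g(\sigma)^{\mf t},\qquad \mf l_j=\mf l\cap\g_j,\qquad \n=\mf l_{>0},\qquad r=\dim\mf l_{1/2}.
\]
The form is nondegenerate on $\mf l$, and $\mf l_\oa$ is reductive. The centralizer of $\mf s$ in $\mf l_\oa$ is the central subalgebra $\mf t$. So $f$ is distinguished in $\mf l_\oa$, hence the grading of $\mf l_\oa$ is integral \cite[Chapter~8]{CM93}. In particular $\mf l_{1/2}$ is purely odd.

Let $\Cl$ be the Clifford algebra with generators $\Phi_u$, $u\in\mf l_{1/2}$, and relations $[\Phi_u,\Phi_v]=(f|[u,v])$. Let $\Sp$ be an irreducible $\Cl$-module; it has dimension $2^{\lceil r/2\rceil}$. If $r$ is odd, then $\Sp$ has an odd endomorphism $\Theta$ with $\Theta^2=1$ that supercommutes with $\Cl$, and $\Theta$ generates $\Cl(1)$. For either parity $\epsilon$ of $r$ we have
\begin{equation}\label{e:clifford}
\Cl\otimes\Cl(\epsilon)\cong\End(\Sp).
\end{equation}

Fix a Cartan subalgebra $\mf h\ni x$ of $\mf l_\oa$. We say that $(f,\sigma)$ is of \emph{principal type} if the following two conditions hold.
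\begin{itemize}
\item[(P1)] $f$ is principal in $\mf l_\oa$.
\item[(P2)] Each $\mf h$-weight of $U(\mf l)_\oa$ that vanishes on the center of $\mf l_\oa$ lies in the root lattice of $\mf l_\oa$.
\end{itemize}

\subsection{The BRST complex}
We recall the construction of \cite{KRW03,KW04}. Choose a basis $u_\alpha\in\g_{j_\alpha}$ of $\g_{>0}$ that is homogeneous for the parity, $\mf t$ and $\sigma$, with structure constants $c_{\alpha\beta}^\gamma$. The vertex superalgebra $C=V^k(\g)\otimes F_{\rm ch}\otimes F_{\rm ne}$ has the following \emph{standard generators}:
\begin{itemize}
\item the currents $a\in\g_j$, of conformal weight $1-j$;
\item the ghosts $\varphi_\alpha,\varphi^\alpha$, of conformal weights $1-j_\alpha,j_\alpha$ and cohomological degrees $-1,1$;
\item the neutral fields $\Phi_u$, $u\in\g_{1/2}$, of conformal weight $\frac12$.
\end{itemize}
Put $\Phi_u=0$ for $u\in\g_{\ge1}$, and $\tilde u=u+(-1)^{|u|}\Phi_u+(f|u)$. The differential $d$ is the residue of the field
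\begin{equation}\label{e:d}
\mathbf d=\sum_\alpha(-1)^{|u_\alpha|}\tilde u_\alpha\varphi^\alpha-\frac12\sum_{\alpha,\beta,\gamma}(-1)^{|u_\alpha||u_\gamma|}c_{\alpha\beta}^\gamma\varphi_\gamma\varphi^\alpha\varphi^\beta ,
\end{equation}
and $W=H^\bullet(C,d)$.

We say that a space of fields \emph{closes linearly} if its $\lambda$-brackets involve only its own elements and the vacuum. We use the following facts from \cite[Sections 2 and 4]{KW04}. In them $J^a$ is the current $a$ corrected by a combination of the fields ${:}\varphi_\gamma\varphi^\beta{:}$.
\begin{itemize}
\item[(F1)] We have $d\varphi_\alpha=J^{u_\alpha}+(\tilde u_\alpha-u_\alpha)$. The span $\mf b$ of all $\varphi_\alpha$ and $d\varphi_\alpha$ closes linearly, without vacuum terms.
\item[(F2)] The span $\mf c$ of the fields $J^a$ $(a\in\g_{\le0})$, $\Phi_u$ and $\varphi^\alpha$ closes linearly. It generates a $d$-stable vertex subalgebra $C^-$.
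\end{itemize}
Call an element of $C^-$ \emph{decomposable} if it is a combination of normally ordered monomials in $\mf c$, each having at least two factors or containing a derivative.
\begin{itemize}
\item[(F3)] For $g\in\mf c$ we have $dg=d_1g+(\text{decomposable})$ with $d_1g\in\mf c$. The map $d_1$ kills the $\varphi^\alpha$. Up to signs, it is otherwise the map $\g_{\le0}\oplus\g_{1/2}\to\g_{>0}^*$, $a\mapsto([f,a]|\cdot)$, which is surjective with kernel $\g^f$.
\item[(F4)] For $a\in\g^f$ there is a cocycle $w^a\in C^-$ of cohomological degree $0$ such that $w^a-J^a$ is decomposable. The $w^a$ freely generate $W$.
\end{itemize}
We choose $a\mapsto w^a$ linear and compatible with $\mf t$, $\sigma$ and the conformal weight, and denote its image by $\mf w$.

\subsection{Twisted modules}\label{s:modules}
Fix $h_0\in\mf t$ with real eigenvalues on $\g$ and with centralizer $\mf l$ in $\g(\sigma)$. Let $v\in C$ be a $\sigma$-eigenvector of conformal weight $\Delta_v$ and $\mf t$-weight $\beta$. On a $\sigma$-twisted module we write its field as $\sum_n v_nz^{-n-\Delta_v}$, and we put
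\[
\deg v_n=-n-\beta(h_0).
\]
After rescaling $h_0$, we may assume that $|\beta(h_0)|<|n|$ for all modes of standard generators with $n\neq0$.

A mode is a \emph{creation}, \emph{zero} or \emph{annihilation} mode according as its degree is positive, zero or negative. For a space $\mf a$ of fields, $\mf a^\cre$ and $\mf a^\ann$ denote the spaces of its creation and annihilation modes. The zero modes of the currents are the $a_0$ with $a\in\mf l$, and $a\mapsto a_0-k(x|a)$ is an action of $\mf l$.

A twisted module is \emph{bounded} if it carries an $\mathbb R$-grading compatible with $\deg$ that has only finitely many nonzero components below any given degree. Let $\mc O_{\mf l}$ be the category of $\mf l$-modules that are semisimple over $\mf h$ and locally finite over $\mf l_\oa\cap\g_{\le0}$. Let $\mc O$ be the category of bounded twisted $V^k(\g)$-modules whose components lie in $\mc O_{\mf l}$.

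For any $\mf l$-module $N$, placed in degree $0$, we have the induced and the coinduced module
\[
\Delta(N)=U(\g^\cre)\otimes N,\qquad \nabla(N)=\bigoplus\nolimits_p\Hom\big(U(\g^\ann)_{-p},N\big).
\]
They belong to $\mc O$ if $N\in\mc O_{\mf l}$. A bounded module $M$ with lowest component $N$ in degree $0$ admits maps $\Delta(N)\to M\to\nabla(N)$ that are the identity in degree $0$. Let $L(N)$ be the image of $\Delta(N)$ in $\nabla(N)$. Up to shift, the irreducible objects of $\mc O$ are the $L(N)$ with $N\in\mc O_{\mf l}$ irreducible.

Let $\Lambda_\n$ be the module over the zero modes of the ghosts that is freely generated by the $\varphi_\alpha$, $u_\alpha\in\n$, from a vector killed by the $\varphi^\alpha$. Let $F$ be the twisted $F_{\rm ch}\otimes F_{\rm ne}$-module freely generated by the creation modes from the lowest component $\Sp\otimes\Lambda_\n$, placed in degree $0$. The twisted reduction is
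\[
H^\bullet(M)=H^\bullet(C(M),d),\qquad C(M)=M\otimes F .
\]
It is a twisted $W$-module. The action of $\Cl(\epsilon)$ on $\Sp$ extends to $C(M)$ and supercommutes with all modes.

If $M$ has lowest component $N$, then $C(M)$ has lowest component $T(N)=N\otimes\Sp\otimes\Lambda_\n$. The factors in each term of \eqref{e:d} supercommute, because $c_{\alpha\beta}^\gamma\ne0$ forces $j_\gamma>j_\alpha,j_\beta$. So only products of zero modes contribute to $d$ on $T(N)$. Therefore $T(N)$ is the Chevalley--Eilenberg chain complex of $\n$, acting on $N\otimes\Sp$ by $u\mapsto\tilde u$. We put
\begin{equation}\label{e:finite}
\mathsf H(N)=H^0(T(N))=H_0(\n,N\otimes\Sp).
\end{equation}

\section{Reduction of induced and coinduced modules}\label{s:verma}

\subsection{Weight filtrations}
Let $\mf a\subset C$ be a finite-dimensional space that closes linearly. Suppose that the elements of a homogeneous basis are given positive \emph{weights} in $\frac14\Z$, and that every basis element occurring in $[g_\lambda g']$ has smaller weight than $g$ and $g'$ together. The weight of a product of modes, or of a normally ordered monomial, is the sum of the weights of its factors; derivatives do not count.

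Let $M$ be bounded and let $T$ be the lowest component of $C(M)$. Let $F_p$ be the span of the vectors obtained from $T$ by products of modes of $\mf a$ of weight at most $p$.

\begin{lem}\label{l:filt}\leavevmode
\begin{itemize}
\item[(i)] $F_p$ is spanned by ordered monomials of weight at most $p$ in $\mf a^\cre$, applied to $T$. The creation modes supercommute on $\gr F$.
\item[(ii)] If $v$ is a normally ordered monomial of weight $p'$, then $v_nF_p\subseteq F_{p+p'}$.
\item[(iii)] If moreover $\deg v_n=0$, then $v_n$ acts on $T$ as a polynomial of weight at most $p'$ in the zero modes of $\mf a$, which does not depend on $M$.
\end{itemize}
The same holds for the right action of the modes on the graded dual of $C(M)$, with creation and annihilation modes exchanged.
\end{lem}

\begin{proof}
Commutators lower the weight, annihilation modes kill $T$, and zero modes preserve $T$. So (i) follows by reordering.

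The modes of a derivative are multiples of the original modes. The Borcherds identity writes a mode of ${:}gv'{:}$ in terms of products of a mode of $g$ with a mode of $v'$, and of finitely many modes of the fields $g_{(j)}v'$, $j\ge0$. These last fields are combinations of monomials of smaller weight. All but finitely many of the products have a right factor of very negative degree and a left factor of very positive degree. They therefore kill any given homogeneous vector, and also any given homogeneous functional. Induction on the weight now gives (ii), and together with reordering it gives (iii), on both sides.
\end{proof}

We use two systems of weights.
\begin{itemize}
\item[(W1)] On the standard generators: currents have weight $3$, and all others have weight $1$.
\item[(W2)] On $\mf c$: a field of conformal weight $\Delta$ has weight $\Delta-\frac14$. This is positive, since $\Delta\ge\frac12$.
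\end{itemize}
For (W2), a decomposable element of conformal weight $\Delta$ has weight at most $\Delta-\frac12$. So the decomposable terms in (F3) and (F4) are of lower order.

\subsection{The comparison theorem}
We identify $\Sym(\mf w^\cre)$ and $\Sym(\mf w^\ann)$ with the spans of ordered monomials in the respective modes.

\begin{thm}\label{t:verma}
For every $\mf l$-module $N$ and every $i$, the action of $W$ gives linear isomorphisms
\begin{align*}
\Sym(\mf w^\cre)\otimes H^i(T(N))&\xrightarrow{\ \sim\ }H^i(\Delta(N)),\\
H^i(T(N))^*\otimes\Sym(\mf w^\ann)&\xrightarrow{\ \sim\ }H^i(\nabla(N))^*,
\end{align*}
where the last dual is taken separately in each degree.
\end{thm}

\begin{proof}
Put $T=T(N)$ and $Z=C(\Delta(N))$, and let $\mf a$ be the span of the standard generators. By construction $Z$ is free on $T$ over $U(\mf a^\cre)$.

\emph{Step 1.} For (W1) we have $\gr Z=\Sym(\mf a^\cre)\otimes T$. By Lemma~\ref{l:filt}(ii), the creation modes of $J^a$ and $d\varphi_\alpha$ act on $\gr Z$ in the same way as those of the currents $a$ and $u_\alpha$. So the ordered monomials in $\mf b^\cre\oplus\mf c^\cre$ also form a basis of $Z$ over $T$. Both $\mf b^\cre$ and $\mf c^\cre$ are Lie superalgebras, by (F1) and (F2). Hence $X=U(\mf c^\cre)T$ is free on $T$, and the action map
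\begin{equation}\label{e:kunneth}
U(\mf b^\cre)\otimes X\longrightarrow Z
\end{equation}
is bijective.

\emph{Step 2.} By Lemma~\ref{l:filt}, $X$ is stable under all modes of $C^-$. Since $[d,g_n]=(dg)_n$ and $dT\subseteq T$, it is a subcomplex. The differential maps the modes of the $\varphi_\alpha$ bijectively to those of the $d\varphi_\alpha$. So $\mf b^\cre$ is an acyclic differential graded Lie superalgebra, and \eqref{e:kunneth} is an isomorphism of complexes. Symmetrization identifies the complex $U(\mf b^\cre)$ with $\Sym(\mf b^\cre)$, whose cohomology is $\C$. Thus $X\hookrightarrow Z$ is a quasi-isomorphism.

\emph{Step 3.} Filter $X$ by (W2). In each degree this filtration is finite, and $\gr X=\Sym(\mf c^\cre)\otimes T$. By (F3) and Lemma~\ref{l:filt}(ii), the differential preserves the filtration and induces $d_1\otimes1+1\otimes d|_T$ on $\gr X$. The map $d_1$ preserves the conformal weight, the $\mf t$-weight and the eigenvalue of $\sigma$. So, by (F3), the complex $\mf c^\cre$ is the direct sum of an acyclic complex and the space $\mf z$ of creation modes of the $J^a$, $a\in\g^f$.

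The map $\Sym(\mf w^\cre)\otimes T\to X$ is a chain map, since the $w^a$ are cocycles. Give $w^a$ the weight of $J^a$. By (F4) and Lemma~\ref{l:filt}(ii), the map is filtered, and its associated graded map is the inclusion
\[
\Sym(\mf z)\otimes T\hookrightarrow\Sym(\mf c^\cre)\otimes T.
\]
This is a quasi-isomorphism, which proves the first assertion.

\emph{Step 4.} Let $Z'$ be the dual of $C(\nabla(N))$, taken separately in each degree and each cohomological degree. The components of $U(\g^\ann)$ are finite-dimensional, so the graded dual of $\nabla(N)$ is the free right module $N^*\otimes U(\g^\ann)$. The creation and annihilation modes of the free fields are perfectly paired, so the graded dual of $F$ is free over the annihilation modes. Hence $Z'$ is a free right $U(\mf a^\ann)$-module on $T^*$.

Steps 1--3 used only freeness, Lemma~\ref{l:filt} and (F1)--(F4). They therefore apply to $Z'$, with products reversed and with annihilation modes in place of creation modes. Since cohomology commutes with duals, this is the second assertion.
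\end{proof}

\section{The finite reduction and the Clifford factor}\label{s:finite}

\subsection{The finite $W$-superalgebra}
Put $A=U(\mf l)\otimes\Cl$, and let $\n$ act on $A$-modules through $u\mapsto\tilde u$. Let $\mathsf C$ be the tensor product of $A$ with the algebra of zero modes of the ghosts. It acts on $T(N)$, and it does so faithfully when $N=U(\mf l)$. By Lemma~\ref{l:filt}(iii), a mode $v_0$ of degree zero acts on all $T(N)$ through a unique element $o(v)\in\mathsf C$. Put $\mathsf d=o(\mathbf d)$.

Let $\mathsf C^-\subseteq\mathsf C$ be generated by the zero modes of $\mf c$, and filter it by (W2). By (F2) and Lemma~\ref{l:filt}(iii), it is stable under $[\mathsf d,\cdot\,]$. It lies in nonnegative cohomological degrees. The subalgebra
\[
\mc W=H^0(\mathsf C^-)\subseteq\mathsf C^-
\]
is the finite $W$-superalgebra of $(\mf l,f)$ in its BRST form; compare \cite{DK06}. It acts on $\mathsf H(N)$. The algebra $\mc W\otimes\Cl(\epsilon)$ plays the role of the Whittaker model in \cite[Theorem~B]{CCS26}.

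For a right $A$-module $Y$, put $\Wh(Y)=\{y\in Y\mid y\tilde\n=0\}$. Thus $\Wh((N\otimes\Sp)^*)=\mathsf H(N)^*$. Let $Q=A/\tilde\n A$. Part (ii) below is the half of the Skryabin equivalence that we need; compare \cite{GG02,CCS26}.

\begin{prop}\label{p:finite}\leavevmode
\begin{itemize}
\item[(i)] $H^i(\mathsf C^-)=0$ for $i\ne0$. The ordered monomials in the $o(w^a)$, for $a$ in a homogeneous basis of $\mf l^f$, form a basis of $\mc W$. Moreover $\mc W\cong\End_A(Q)$.
\item[(ii)] For a right $\mc W$-module $V$ we have $\Wh(V\otimes_{\mc W}Q)=V$. If $V$ is a $\mc W$-submodule of $\Wh(Y)$, then $\Wh(VA)=V$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Lambda_\n^\vee$ be the graded dual of $\Lambda_\n$. For a right $A$-module $Y$, the right $\mathsf C$-module $Y\otimes\Lambda_\n^\vee$ is the cochain complex of $\n$, and its zeroth cohomology is $\Wh(Y)$. For $Y=Q$, the generator $\mathbf 1$ of this module is killed by $\mathsf d$ and by the $\varphi_\alpha$. On cochains of degree zero, $o(J^a)$ acts as $a$ plus a scalar. So, by the PBW theorem, $c\mapsto\mathbf 1c$ takes the ordered monomials in the generators of $\mathsf C^-$, with the $\varphi^\alpha$ written last, to a basis of $Q\otimes\Lambda_\n^\vee$. Hence this map is an isomorphism of complexes, up to signs, and $\mc W\cong\Wh(Q)\cong\End_A(Q)$.

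It also follows that $\gr\mathsf C^-=\Sym(\mf l_{\le0}\oplus\mf l_{1/2}\oplus\n^*)$, with differential $d_1$. By (F3), the space of generators is $\mf l^f\oplus\mf k$ for an acyclic subcomplex $\mf k$. By (F4), $o(w^a)$ is a cocycle with symbol $a$. The filtration is exhaustive and bounded below, so (i) follows.

The ordered monomials in $\mf k$ form a basis of $\mathsf C^-$ as a left $\mc W$-module. The cochain complex of $V\otimes_{\mc W}Q$ is $V\otimes_{\mc W}\mathsf C^-$. Filter it by the weight of the monomials in $\mf k$. The associated graded complex is $V\otimes\Sym(\mf k)$ with differential $d_1$, and its cohomology is $V$. This gives the first claim of (ii).

The adjoint action of $\tilde\n$ on $A$ is locally nilpotent, so $\n$ acts locally nilpotently on $V\otimes_{\mc W}Q$. If $V\subseteq\Wh(Y)$, the kernel of the surjection $V\otimes_{\mc W}Q\to VA$ contains no nonzero vector of $\Wh(V\otimes_{\mc W}Q)=V$. So this kernel is zero, and the second claim follows.
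\end{proof}

\subsection{Passage to the even part}
On $\n_\oa$ we have $\tilde u=u+\chi(u)$, where $\chi=(f|\cdot)$. For an $\mf l_\oa$-module $N$, put $\V(N)=H_0(\n_\oa,N\otimes\C_\chi)$. The next proposition is a homological form of the comparison with the even part in \cite[Section~3.2]{CCS26}. Its proof is a finite analogue of the translation property of \cite{ACF22}.

\begin{prop}\label{p:split}
For every $\mf l$-module $N$ and every $i$ there is a linear isomorphism
\[
H_i(\n_\oa,N\otimes\C_\chi)\otimes\Sp\ \cong\ H_i(\n,N\otimes\Sp)\otimes\textstyle\bigwedge\n_\ob .
\]
\end{prop}

\begin{proof}
Let $E=U(\n)\otimes_{U(\n_\oa)}\C\cong\bigwedge\n_\ob$, graded by $\ad x$. The left side is $H_i(\n_\oa,N\otimes\Sp)$. By Shapiro's lemma it equals $H_i(\n,N\otimes\Sp\otimes E)$. This is computed by $T(N)\otimes E$ with differential $\mathsf d+\mu$, where $\mu=\sum\pm\varphi^\alpha\otimes u_\alpha$. The element $\mu\in\mathsf C^-\otimes\End(E)$ has cohomological degree $1$ and strictly raises the grading of $E$.

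For any such $\mu\neq0$ with $(\mathsf d+\mu)^2=0$, let $\mu_j$ be its lowest component for the grading of $\End(E)$. Then $[\mathsf d,\mu_j]=0$. Since $H^1(\mathsf C^-)=0$, we can write $\mu_j=[\mathsf d,\xi]$ with $\xi\in\mathsf C^-\otimes\End(E)_j$ even and of cohomological degree $0$. Conjugation by the unipotent element $1+\xi$ removes $\mu_j$ and changes only higher components. As $E$ is finite-dimensional, finitely many steps conjugate $\mathsf d+\mu$ to $\mathsf d$.
\end{proof}

We use the following known facts about the reductive Lie algebra $\mf l_\oa$ and its category $\mc O$ for the parabolic subalgebra $\mf l_\oa\cap\g_{\le0}$.
\begin{itemize}
\item[(E1)] For a finitely generated $N$ in this category, $H_i(\n_\oa,N\otimes\C_\chi)=0$ for $i>0$, and $\V(N)$ is finite-dimensional. It is nonzero exactly when $N$ has Gelfand--Kirillov dimension $\dim\n_\oa$. See \cite{Ko78,Ly79,Ma90} and \cite[Section~4]{Ar11}.
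\end{itemize}
The other two facts assume (P1).
\begin{itemize}
\item[(E2)] A module on which $\tilde\n_\oa$ acts locally nilpotently is generated by its Whittaker vectors. If it is irreducible, it embeds in the full dual of an irreducible Verma module. Also, $\dim\V(N)=1$ for Verma modules $N$, and $\V$ kills the irreducible objects that are not Verma modules. See \cite{Ko78,Ba97}.
\item[(E3)] Each block contains exactly one irreducible Verma module. The center $Z(\mf l_\oa)$ of $U(\mf l_\oa)$ maps onto the endomorphism ring of its projective cover $P$ \cite{So90}.
\end{itemize}

Homology commutes with filtered unions. So Proposition~\ref{p:split} and (E1) give the following.

\begin{cor}\label{c:finite}
For $N\in\mc O_{\mf l}$ we have $H^i(T(N))=0$ for $i\ne0$. If $N$ is finitely generated, then $\dim\mathsf H(N)=2^{\lceil r/2\rceil-\dim\n_\ob}\dim\V(N)<\infty$.
\end{cor}

\subsection{Irreducibility}
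Statements close to the next proposition are proved for the Backelin functor in \cite{Ch21,CCM23}. We give a direct argument that covers all our subalgebras $\mf l$ and keeps track of the Clifford factor.

\begin{prop}\label{p:simple}
Let $(f,\sigma)$ be of principal type.
\begin{itemize}
\item[(i)] If $N\in\mc O_{\mf l}$ is irreducible, then $\mathsf H(N)$ is zero or irreducible over $\mc W\otimes\Cl(\epsilon)$.
\item[(ii)] Up to parity, every finite-dimensional irreducible $\mc W$-module is a composition factor of $\mathsf H(N)$ for some irreducible $N\in\mc O_{\mf l}$.
\end{itemize}
\end{prop}

\begin{proof}
We first make an observation about $\mf l_\oa$. Let $N_0$ be a finitely generated object of its category $\mc O$, with weights in one coset of the root lattice. We claim:
\begin{equation}\label{e:soergel}
\text{every $Z(\mf l_\oa)$-submodule of $\V(N_0)$ is $\V(N')$ for some submodule $N'\subseteq N_0$.}
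\end{equation}
Within one coset, blocks are distinguished by their central characters, so we may assume that $N_0$ lies in one block. By (E1) and (E2), $\V\cong\Hom(P,\cdot)$ on this block. Given a $Z(\mf l_\oa)$-submodule $V_0\subseteq\Hom(P,N_0)$, let $N'$ be the sum of the images of its elements. Then $\Hom(P,N')=V_0\End(P)$, because $P$ is projective, and this is $V_0$ by (E3).

(i) Let $V\neq0$ be a $\mc W\otimes\Cl(\epsilon)$-submodule of $\mathsf H(N)^*=\Wh(N^*\otimes\Sp^*)$. Then $VA$ is stable under $A\otimes\Cl(\epsilon)$, which is $U(\mf l)\otimes\End(\Sp)$ by \eqref{e:clifford}. Hence
\[
VA=Y\otimes\Sp^*
\]
for a nonzero $\mf l$-submodule $Y\subseteq N^*$. It is contained in the submodule $\Gamma\subseteq N^*$ of all vectors on which $\tilde\n_\oa$ acts nilpotently. We show that $Y=\Gamma$.

Decompose $N$ according to the parity and the action of the center of $\mf l_\oa$. There are finitely many summands, as $N$ is finitely generated over $U(\mf l_\oa)$. Since $N$ is irreducible, two weights of one summand differ by a weight of $U(\mf l)_\oa$. So by (P2), \eqref{e:soergel} applies to each summand.

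Let $Y_0\subseteq\V(N)^*$ be the space of $\n_\oa$-Whittaker vectors of $Y$. It is a $Z(\mf l_\oa)$-submodule and respects this decomposition. Its annihilator in $\V(N)$ is therefore $\V(N')$ for some $\mf l_\oa$-submodule $N'\subseteq N$. By (E2), $Y_0$ generates $Y$ over $\mf l_\oa$, so $Y$ vanishes on $N'$. But the annihilator of $Y$ in $N$ is a proper $\mf l$-submodule, hence zero. Thus $N'=0$ and $Y_0=\V(N)^*$, and (E2) gives $Y=\Gamma$.

Now $\Wh(N^*\otimes\Sp^*)\subseteq\Gamma\otimes\Sp^*=VA$. By Proposition~\ref{p:finite}(ii), $V=\mathsf H(N)^*$.

(ii) Let $V$ be such a module. The right $A$-module $Y=V^*\otimes_{\mc W}Q$ is nonzero and finitely generated over $U(\mf l_\oa)$, so it has an irreducible $\mf l_\oa$-quotient. By (E2) there is a nonzero $\mf l_\oa$-map $Y\to N_0^*$, with $N_0$ a Verma module. By adjunction there is a nonzero homogeneous $A$-map $Y\to(A\otimes_{U(\mf l_\oa)}N_0)^*$. It does not vanish on the generating subspace $V^*$.

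Up to parity, $A\otimes_{U(\mf l_\oa)}N_0$ is a sum of copies of $N_1\otimes\Sp$, where $N_1=U(\mf l)\otimes_{U(\mf l_\oa)}N_0$. So $V$ or $\Pi V$ is a quotient of $\mathsf H(N_1)$. Since $N_1\in\mc O_{\mf l}$ has finite length and $\mathsf H$ is exact, (ii) follows.
\end{proof}

\section{Exactness and irreducibility}\label{s:main}

\subsection{Exactness}

\begin{thm}\label{t:exact}
We have $H^i(M)=0$ for $M\in\mc O$ and $i\ne0$. For $N\in\mc O_{\mf l}$, the module $H(L(N))$ is generated by its degree zero component $\mathsf H(N)$, and every nonzero submodule meets $\mathsf H(N)$. If $N$ is irreducible, then $H(L(N))\ne0$ if and only if $N$ has Gelfand--Kirillov dimension $\dim\n_\oa$.
\end{thm}

\begin{proof}
By Theorem~\ref{t:verma} and Corollary~\ref{c:finite}, the vanishing holds for $\Delta(N)$ and $\nabla(N)$ with $N\in\mc O_{\mf l}$.

Let $\Sigma\subset\mathbb R$ be a set that has finitely many elements below each bound and is stable under adding degrees of creation modes of the standard generators. Each bounded module has its degrees in such a set. Fix $p\in\mathbb R$. For $M\in\mc O$ with degrees in $\Sigma$, we prove that $H^i(M)_p=0$ for $i\ne0$ by descending induction on the lowest degree $p_0$ of $M$. If $p_0>p$, then $C(M)_p=0$.

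Otherwise put $N=M_{p_0}$, and shift $\Delta(N)$ and $\nabla(N)$ to start in degree $p_0$. The kernels and cokernels of $\Delta(N)\to M$ and $M\to\nabla(N)$ start in higher degrees, so the induction hypothesis applies to them. Let $K$, $M'$ and $K'$ be the kernel, image and cokernel of the first map. For $i>0$, the exact sequences
\[
H^i(\Delta(N))\to H^i(M')\to H^{i+1}(K),\qquad H^i(M')\to H^i(M)\to H^i(K')
\]
give $H^i(M)_p=0$. Now let $K$, $M'$ and $K'$ refer to the second map. For $i<0$, the exact sequences
\[
H^{i-1}(K')\to H^i(M')\to H^i(\nabla(N)),\qquad H^i(K)\to H^i(M)\to H^i(M')
\]
give the same conclusion.

So $H$ is exact on $\mc O$, and $H(L(N))$ is both a quotient of $H(\Delta(N))$ and a submodule of $H(\nabla(N))$. By Theorem~\ref{t:verma}, $H(\Delta(N))$ is generated by $\mathsf H(N)$.

Let $v\ne0$ be a vector of $H(\nabla(N))$, with highest nonzero component $v_p$. By the second isomorphism of Theorem~\ref{t:verma}, some monomial of degree $-p$ in $\mf w^\ann$ does not kill $v_p$. It kills the lower components, so it sends $v$ to a nonzero vector of $\mathsf H(N)$. The last assertion follows from Corollary~\ref{c:finite} and (E1).
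\end{proof}

\subsection{Irreducibility}
Part (ii) below is the Clifford twist of \cite[Theorem~C]{CCS26}, applied to the modes of $W$.

\begin{thm}\label{t:irred}
Let $(f,\sigma)$ be of principal type.
\begin{itemize}
\item[(i)] For irreducible $N\in\mc O_{\mf l}$, the module $H(L(N))$ is zero or irreducible over $W\otimes\Cl(\epsilon)$.
\item[(ii)] Let $\epsilon=1$ and $H(L(N))\ne0$. If $\mathsf H(N)$ is irreducible over $\mc W$, then $H(L(N))$ is an irreducible $W$-module of type $\mathtt Q$. Otherwise it is $E\oplus\Pi E$ with $E$ irreducible of type $\mathtt M$. After forgetting the parity, it is in both cases a direct sum of two irreducible $W$-modules.
\item[(iii)] Up to parity and shift, each irreducible bounded twisted $W$-module with finite-dimensional lowest component is a direct summand of $H(L(N))$ for some irreducible $N\in\mc O_{\mf l}$.
\end{itemize}
\end{thm}

\begin{proof}
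Put $D=H(L(N))$. By Theorem~\ref{t:exact}, a nonzero submodule of $D$ has nonzero intersection with $\mathsf H(N)$. By Proposition~\ref{p:finite}(i), this intersection is stable under $\mc W$. Since $\mathsf H(N)$ generates $D$, part (i) follows from Proposition~\ref{p:simple}(i).

(ii) Let $\varpi$ be the parity operator on $D$. The operator $\Theta\varpi$ commutes with all modes and has square $-1$, and $\varpi$ exchanges its eigenspaces $D_+$ and $D_-$. An ungraded submodule $D'\subseteq D_\pm$ gives the graded $\Theta$-stable submodule $D'\oplus\varpi D'$. By (i), $D_+$ and $D_-$ are therefore irreducible as ungraded modules.

If $\mathsf H(N)$ is irreducible over $\mc W$, then the argument for (i) shows that $D$ is irreducible over $W$, and $\Theta$ gives $D\cong\Pi D$. Otherwise a proper nonzero $\mc W$-submodule of $\mathsf H(N)$ generates a proper nonzero submodule $E\subset D$, by Lemma~\ref{l:filt}(iii) and Proposition~\ref{p:finite}(i). Then (i) forces $D=E\oplus\Theta E$. Comparing lengths, we see that $E$ is irreducible even as an ungraded module. By Schur's lemma, $E$ is of type $\mathtt M$.

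(iii) The generators $w^a$ have positive conformal weights, and commutators of modes lower the total conformal weight. The proof of Lemma~\ref{l:filt}(iii) therefore applies to $W$, by induction on the total conformal weight. It shows that a product of modes of total degree zero acts on the lowest component of any bounded $W$-module as a universal combination of ordered monomials in the $w^a_0$, $a\in\mf l^f$.

In particular we obtain universal relations that rewrite each monomial in these zero modes in terms of ordered ones. The relations hold in $\mc W$, because $\mc W$ acts faithfully on $\mathsf H(U(\mf l))=Q\otimes_{\Cl}\Sp$, which is the degree zero component of $H(\Delta(U(\mf l)))$. By Proposition~\ref{p:finite}(i) they are defining relations for $\mc W$. So the lowest component $E_0$ of an irreducible bounded module $E$ is an irreducible $\mc W$-module.

It determines $E$. Indeed, if $E_0\cong E'_0$ for another irreducible module $E'$, then the graph of the isomorphism generates a proper submodule of $E\oplus E'$, which is the graph of an isomorphism $E\cong E'$. Now apply Proposition~\ref{p:simple}(ii) together with (i) and (ii).
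\end{proof}

\subsection{Characters}
For a graded space $V$ put $\ch V=\sum_p(\dim V_p)q^p$.

\begin{cor}\label{c:char}
Let $M\in\mc O$ have components that are finitely generated over $\mf l$. Then
\[
\ch H(M)=2^{\lceil r/2\rceil-\dim\n_\ob}\,\frac{\ch\Sym(\mf w^\cre)}{\ch\Sym(\g^\cre)}\,\sum_p\dim\V(M_p)\,q^p .
\]
Under \textup{(P1)}, $\dim\V(M_p)$ is the sum of the coefficients in the expansion of the character of $M_p$ in Verma characters of $\mf l_\oa$.
\end{cor}

\begin{proof}
A finite-dimensional $\mf l_\oa$-module $E$ has a filtration by trivial $\n_\oa$-modules, so (E1) gives $\dim\V(E\otimes N)=\dim E\cdot\dim\V(N)$. Hence the formula holds for $M=\Delta(N)$, by Theorem~\ref{t:verma} and Corollary~\ref{c:finite}. Both sides are additive on exact sequences, so the descending induction used for Theorem~\ref{t:exact} proves it in general. The last statement follows from (E1) and (E2).
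\end{proof}

\section{Applications and Examples}\label{s:examples}

\subsection{Data of principal type}

\begin{prop}
The pair $(f,\sigma)$ is of principal type in the following cases.
\begin{itemize}
\item[(i)] $\g\ne\mf{psl}(n|n)$, $\sigma=\sigma_R$, and $f$ is principal in a Levi subalgebra of $\g_\oa$.
\item[(ii)] $\g=\mf{gl}(m|n)$, or $\g=\mf{sl}(m|n)$ with $m\neq n$, the twist is $1$ or $\sigma_R$, and $f$ is arbitrary.
\end{itemize}
\end{prop}

\begin{proof}
In case (i), $\mf l=\g^{\mf t}$. So $\mf l_\oa$ is a minimal Levi subalgebra of $\g_\oa$ containing $f$, and (P1) holds.

Let $\mu$ be a weight as in (P2). If $\g_\ob$ is irreducible over $\g_\oa$, then it is self-dual, and a sum of two odd roots lies in the root lattice of $\g_\oa$. Otherwise $\g_\ob$ is the sum of two dual irreducible modules, on which a central element of $\g_\oa$ acts by $\pm1$. This element is killed by $\mu$, so $\mu$ involves equally many roots from the two summands. In both cases $\mu$ lies in the root lattice of $\g_\oa$. It also lies in the span of the roots of the Levi subalgebra $\mf l_\oa$, hence in the root lattice of $\mf l_\oa$.

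In case (ii), every nilpotent element is principal in a Levi subalgebra. The element $e^{2\pi ix}$ is a scalar on each Jordan block of $f$, so $\sigma_R$ is trivial on $\g^{\mf t}$. Thus $\mf l=\g^{\mf t}$ for both twists, and the argument for (i) applies.
\end{proof}

\subsection{Minimal $W$-superalgebras}\label{s:minimal}
Let $f$ be minimal, that is, $\g_{-1}=\C f$ and $\g_j=0$ for $|j|>1$, and let $\sigma=\sigma_R$. Then $\mf h=\mf t\oplus\C x$. The roots vanishing on $\mf t$ are $\pm\theta$ and possibly the odd roots $\pm\theta/2$. Hence
\begin{equation}\label{e:minimal}
\mf l=\mf t\oplus\mf{sl}_2\quad(\epsilon=0)\qquad\text{or}\qquad\mf l=\mf t\oplus\mf{osp}(1|2)\quad(\epsilon=1).
\end{equation}
Conditions (P1) and (P2) are clear. What follows uses only \eqref{e:minimal}, so it also applies to the other twists considered in \cite[Section~3]{KMP24}. For $\sigma=1$ it recovers the theorem of \cite{Ar05}.

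The positive part of the triangular decomposition of \cite{KMP24} is spanned by our annihilation modes and the zero modes of $\mf l_{<0}$, and the Fock module used there is our $F$. A module in the corresponding BGG category lies in $\mc O$ when it is graded by the real parts of the eigenvalues of $-(t\partial_t+x+h_0)$. The irreducible module $L(\Lambda)$ is $L(N)$, where $N$ is an irreducible highest weight $\mf l$-module. The element $h=-2x\in\mf l$ acts on its highest weight vector by
\[
m=2k(x|x)-2\Lambda(x).
\]

\begin{proof}[Proof of Theorem C]
Part (i) is contained in Theorem~\ref{t:exact}. In both cases of \eqref{e:minimal}, $N$ is finite-dimensional if $m\in\Z_{\ge0}$, and is a Verma module otherwise. This gives (ii). In the Verma case $\dim\V(N)=2^\epsilon$, so $\dim\mathsf H(N)=2^\epsilon$ by Corollary~\ref{c:finite}. Part (iii) now follows from Theorem~\ref{t:irred}(i).

For (iv), the space $\mathsf H(N)$ has dimension $(1|1)$, since $\Theta$ acts on it. By Theorem~\ref{t:irred}(ii), it remains to decide when it is irreducible over $\mc W$. We use the ghost element, as in \cite{Ge24} and \cite[Section~4.2]{CCS26}. Choose $u\in\mf l_{1/2}$ and $y\in\mf l_{-1/2}$ with $[y,u]=h$, and put
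\[
\Omega=h-2uy+\tfrac12,\qquad G=\Omega\,\Phi_u\in A .
\]
The element $\Omega$ anticommutes with $u$ and $y$. It therefore acts on the two parity components of $N$ by $\pm(m+\frac12)$. The element $G$ commutes with $u$ and $\Phi_u$, hence with $\tilde u$, which generates $\tilde\n$. So left multiplication by $G$ defines an odd element of $\End_A(Q)=\mc W$.

In $Q$ we have $1\cdot u=1\cdot\Phi_u$, and therefore
\[
1\cdot G=1\cdot\big((h+\tfrac12)\Phi_u+2\Phi_u^2\,y\big),
\]
where $\Phi_u^2$ is a nonzero scalar. The symbol of $G$ for (W2) is thus a nonzero multiple of $y$, which spans the odd part of $\mf l^f$. By Proposition~\ref{p:finite}(i), $\mc W_\ob=\mc W_\oa G$.

If $m\ne-\frac12$, then $G$ acts invertibly, and $\mathsf H(N)$ is irreducible. If $m=-\frac12$, then $\mc W_\ob$ acts by zero, and $\mathsf H(N)$ is the sum of two one-dimensional modules. This proves (iv).
\end{proof}

In particular, the Euler--Poincar\'e characters used in \cite{KMP24} are, up to the convention for signs, the characters of the modules $H(L(\Lambda))$ described in Theorem~C.

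\begin{thebibliography}{KMP25}

\bibitem[Ar05]{Ar05} T.~Arakawa, \emph{Representation theory of superconformal algebras and the Kac--Roan--Wakimoto conjecture}, Duke Math. J. \textbf{130} (2005), 435--478.

\bibitem[Ar07]{Ar07} T.~Arakawa, \emph{Representation theory of $W$-algebras}, Invent. Math. \textbf{169} (2007), 219--320.

\bibitem[Ar11]{Ar11} T.~Arakawa, \emph{Representation theory of $W$-algebras, II}, Adv. Stud. Pure Math. \textbf{61} (2011), 51--90.

\bibitem[ACF22]{ACF22} T.~Arakawa, T.~Creutzig and B.~Feigin, \emph{Urod algebras and translation of $W$-algebras}, Forum Math. Sigma \textbf{10} (2022), e33.

\bibitem[Ba97]{Ba97} E.~Backelin, \emph{Representation of the category $\mc O$ in Whittaker categories}, Internat. Math. Res. Notices (1997), 153--172.

\bibitem[BT94]{BT94} J.~de Boer and T.~Tjin, \emph{The relation between quantum $W$ algebras and Lie algebras}, Comm. Math. Phys. \textbf{160} (1994), 317--332.

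\bibitem[BGK08]{BGK08} J.~Brundan, S.~Goodwin and A.~Kleshchev, \emph{Highest weight theory for finite $W$-algebras}, Int. Math. Res. Not. (2008), rnn051.

\bibitem[Ch21]{Ch21} C.-W.~Chen, \emph{Whittaker modules for classical Lie superalgebras}, Comm. Math. Phys. \textbf{388} (2021), 351--383.

\bibitem[CCM23]{CCM23} C.-W.~Chen, S.-J.~Cheng and V.~Mazorchuk, \emph{Whittaker categories, properly stratified categories and Fock space categorification for Lie superalgebras}, Comm. Math. Phys. \textbf{401} (2023), 717--768.

\bibitem[CCS26]{CCS26} C.-W.~Chen, S.-J.~Cheng and U.~R.~Suh, \emph{Categorical equivalences of finite $W$-superalgebras and Clifford twists}, arXiv preprint, August 2026.

\bibitem[CM93]{CM93} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[DK06]{DK06} A.~De Sole and V.~Kac, \emph{Finite vs affine $W$-algebras}, Jpn. J. Math. \textbf{1} (2006), 137--261.

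\bibitem[FKW92]{FKW92} E.~Frenkel, V.~Kac and M.~Wakimoto, \emph{Characters and fusion rules for $W$-algebras via quantized Drinfeld--Sokolov reduction}, Comm. Math. Phys. \textbf{147} (1992), 295--328.

\bibitem[GG02]{GG02} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002), 243--255.

\bibitem[Ge24]{Ge24} N.~Genra, \emph{Finite $W$-algebras of $\mf{osp}_{1|2n}$ and ghost centers}, Eur. J. Math. \textbf{10} (2024).

\bibitem[KMP24]{KMP24} V.~Kac, P.~M\"oseneder Frajria and P.~Papi, \emph{Unitarity of minimal $W$-algebras and their representations II: Ramond sector}, arXiv:2405.19090.

\bibitem[KMP25]{KMP25} V.~Kac, P.~M\"oseneder Frajria and P.~Papi, \emph{Spectral flow and application to unitarity of representations of minimal $W$-algebras}, preprint, 2025.

\bibitem[KRW03]{KRW03} V.~Kac, S.-S.~Roan and M.~Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. \textbf{241} (2003), 307--342.

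\bibitem[KW04]{KW04} V.~Kac and M.~Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. \textbf{185} (2004), 400--458.

\bibitem[KW05]{KW05} V.~Kac and M.~Wakimoto, \emph{Quantum reduction in the twisted case}, Progr. Math. \textbf{237} (2005), 89--131; arXiv:math-ph/0404049.

\bibitem[Ko78]{Ko78} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[Ly79]{Ly79} T.~Lynch, \emph{Generalized Whittaker vectors and representation theory}, Ph.D. thesis, MIT, 1979.

\bibitem[Ma90]{Ma90} H.~Matumoto, \emph{Whittaker modules associated with highest weight modules}, Duke Math. J. \textbf{60} (1990), 59--113.

\bibitem[So90]{So90} W.~Soergel, \emph{Kategorie $\mc O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

\end{thebibliography}

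\end{document}
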